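\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,times,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\np}{n_{\mathrm{pos}}}

\title{Group testing and the first moment function:\\ why is it decreasing?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bernoulli group testing, the \emph{first moment function} predicts how few positive tests a candidate set can leave unexplained, given its overlap with the defective set. Iliopoulos and Zadik proved that this function decreases with the overlap at all rates between $1/2$ and the information-theoretic threshold $1$. We revisit their theorem, with the following outcomes.
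\begin{enumerate}
\item We give a short, self-contained proof. The function is the product of an explicit decreasing factor and an implicit one, and a change of variables in the relative entropy shows that the implicit factor cannot increase.
\item We obtain an explicit constant in the rate of decrease. It depends on the testing rate alone, and not on the range of overlaps considered.
\end{enumerate}
\end{abstract}

\section{Introduction}

In the group testing problem of Dorfman~\cite{Dorfman}, $k$ out of $p$ items are defective, and we try to find them using $n$ pooled tests. A test reveals only whether its pool contains a defective item. We consider the sublinear regime $k=o(p)$ and the \emph{non-adaptive Bernoulli} design, in which items join pools independently, with the probability that makes each test positive half of the time. The goal is \emph{approximate recovery}, which allows $o(k)$ misclassified items. See~\cite{survey} for background.

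The difficulty of this task is governed by the \emph{rate} $R=\log_2\binom pk/n$. Exhaustive search succeeds for every $R<1$~\cite{SC16}, whereas the efficient decoder of Scarlett and Cevher~\cite{SC18} reaches $R<\ln 2$. One approach to such \emph{computational-statistical gaps}, developed by Gamarnik and Zadik for sparse regression~\cite{GZregression} and planted clique~\cite{GZclique}, looks for an \emph{Overlap Gap Property} (OGP). One fixes the overlap $\ell$ with the planted solution, takes the best objective value $\phi(\ell)$ at that overlap, and asks whether $\phi$ is monotone. Since $\phi$ is hard to compute, one begins with its first moment approximation.

Iliopoulos and Zadik~\cite{IZ} carried this out for Bernoulli group testing. Their main theorem says that the first moment function is strictly decreasing for every $R\in(1/2,1)$. They also showed that the OGP is absent if, as they conjectured, $\phi$ concentrates around this approximation. Later, Coja-Oghlan, Gebhard, Hahn-Klimroth, Wein and Zadik~\cite{CGHWZ} proved low-degree lower bounds for a detection version of the problem. Lovig and Zadik~\cite{LZ} then disproved the concentration conjecture. Using a conditional first moment function, they showed that a form of the OGP does occur when $k=\lfloor p^a\rfloor$ with $a$ small and $1<1/R\le 1.4749$. The monotonicity theorem itself does not rely on the conjecture, and it shows that the unconditional first moment misses this barrier.

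The only earlier proof of the theorem that we know is the original one.\footnote{Statement numbers in~\cite{IZ} refer to the arXiv version.} It applies the two-dimensional mean value theorem to the equation that defines the function, and controls the error terms through the implicit function theorem \cite[Proposition B.7]{IZ}. The main terms have opposite signs. Comparing them takes two further lemmas \cite[Lemmas D.5 and D.6]{IZ}, proved by compactness and by a calculus argument for an auxiliary inequality. This leads us to ask:

\medskip
\emph{Can the monotonicity of the first moment function be read directly from its defining equation?}
\medskip

We show that it can.

\section{Contributions}

We describe the result and its proof informally here. The precise statement is Theorem~\ref{thm:main}.

\begin{theorem}[Informal Statement]
For every rate $R\in(1/2,1)$, with probability tending to one, the first moment function drops by at least $\Omega((1-R)^2/k)$ each time the overlap grows by one, up to overlap $(1-\epsilon)k$.
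\end{theorem}

A fixed candidate set of overlap $\ell$ leaves each positive test unexplained with probability $y_\ell=1-2^{\ell/k-1}$, which decreases in $\ell$. Write the first moment function as $F_\ell=u_\ell\,y_\ell$. After normalization, its defining equation becomes
\[
\rho(u_\ell,y_\ell)=c_\ell .
\]
Here $\rho$ is a normalized relative entropy, and $c_\ell$ is proportional to the logarithm of the number of candidates, per missing defective item. A one-line integral formula shows that $\rho$ decreases in its first argument and increases in its second. Also $c_\ell$ increases with $\ell$, because binomial coefficients are log-concave. Thus the changes in $y_\ell$ and in $c_\ell$ both push $u_\ell$ down, and there are no competing terms to estimate. The argument is exact for finite $k$, and never differentiates the implicit function. Randomness is needed only to check that $c_\ell$ is close to $2R-1$.

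The normalization and the limit $2R-1$ already appear in the proof of \cite[Lemma D.5]{IZ}. The estimates for the numbers of positive tests and of potentially defective items are standard~\cite{survey,IZ}, and the integral formula for the binary relative entropy is classical. We prove all of these below. Our contribution is the monotonicity of $u_\ell$, and its use in place of the differential analysis.

\appendix

\section{Organization of the appendices}

Appendix~\ref{app:formal} gives the definitions and statements. Appendix~\ref{app:proof} is the complete proof of the main theorem. Appendix~\ref{app:cor}, which that proof does not use, derives the two accompanying results of~\cite{IZ} about $\phi$.

\section{Formal statement of results}\label{app:formal}

\subsection{The Model}

Let $p,k\to\infty$ with $k=o(p)$, fix $R>0$, and put $n=\lfloor \log_2\binom pk/R\rfloor$. The defective set $\sigma^*$ is a uniformly random $k$-subset of the $p$ items. Each item joins each of the $n$ tests independently with probability $\nu/k$, where $(1-\nu/k)^k=1/2$. A test is positive when it meets $\sigma^*$, and $\np$ is the number of positive tests. An item is \emph{potentially defective} if it lies in no negative test. There are $p'$ such items, of which $q:=p'-k$ are non-defective.

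An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$. We write $o_{\mathrm P}(1)$ for a quantity that tends to $0$ in probability, and $x_+$ for $\max\{x,0\}$.

\subsection{Monotonicity of the first moment function}

A \emph{candidate} is a set $\sigma$ of $k$ potentially defective items, and its \emph{overlap} is $|\sigma\cap\sigma^*|$. For an integer $0\le\ell<k$ put
\[
N_\ell=\binom k\ell\binom{q}{k-\ell},\qquad y_\ell=1-2^{\ell/k-1},
\]
so that $N_\ell$ counts the candidates of overlap $\ell$. Let
\[
\alpha(x,y)=x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}
\]
be the binary relative entropy, with $0\ln0=0$.

\begin{definition}[{\cite[Definition B.6]{IZ}}]
The \emph{first moment function} at overlap $\ell$ is the number $F_\ell\in[0,y_\ell]$ satisfying
\begin{equation}\label{eq:def}
\alpha(F_\ell,y_\ell)=\frac{\ln N_\ell}{\np}.
\end{equation}
\end{definition}

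In~\cite{IZ} this number is denoted by $F_{p'}(\ell/k)$. The next statement is \cite[Theorem B.10]{IZ}, the formal version of their Theorem 2.2, with an explicit value for their constant $D(\epsilon)$.

\begin{theorem}\label{thm:main}
Fix $R\in(1/2,1)$ and $\epsilon\in(0,1)$, and let $D=(1-R)^2/2$. Then a.a.s., for every integer $0\le\ell\le(1-\epsilon)k$, the numbers $F_\ell$ and $F_{\ell+1}$ exist, are unique, and satisfy
\[
F_{\ell+1}-F_\ell\ \le\ -D\,\frac{\ln\big((p'-k)/k\big)}{\np}\ <\ 0 .
\]
\end{theorem}

\subsection{Consequences for the landscape}

Let $H(\sigma)$ be the number of positive tests that are \emph{unexplained} by $\sigma$, that is, disjoint from it. Let $\phi(\ell)$ be the minimum of $H$ over the candidates of overlap $\ell$.

\begin{corollary}\label{cor:phi}
Fix $R\in(1/2,1)$ and $\epsilon\in(0,1)$, and let $C=2/(2R-1)$.
\begin{enumerate}[(a)]
\item A.a.s., $\phi(\ell)\ge\np F_\ell-C\ln k$ for all $0\le\ell\le(1-\epsilon)k$.
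\item Suppose that $k\le p^{1-\gamma}$ for a constant $\gamma>0$. Suppose also that, for a constant $C'$, a.a.s.\ $\phi(\ell)\le\np F_\ell+C'\ln k$ for all $0\le\ell\le(1-\epsilon)k$. Then there is a positive integer constant $Q$ such that a.a.s.\ $\phi(\ell')<\phi(\ell)$ whenever $\ell\ge0$ and $\ell+Q\le\ell'\le(1-\epsilon)k$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (a) is \cite[Theorem B.8]{IZ}, without the assumption $k=\Theta(p^a)$ made there. Part (b) gives the conditional absence of the OGP in \cite[Theorem B.11]{IZ}. Indeed, if a candidate of overlap at most $\zeta\le(1-2\epsilon)k$ has $H\le r$, then so does a candidate of overlap $\zeta+Q$. Hence no gap of growing width can follow a non-empty low-overlap cluster. We stress that the assumed upper bound on $\phi$ is half of the conjecture refuted in~\cite{LZ}, so part (b) is only an implication.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

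For $u\in[0,1]$, $y\in(0,1)$ and $0\le\ell<k$, define
\[
\rho(u,y)=\frac{\alpha(uy,y)}{-\ln(1-y)},\qquad
c_\ell=\frac{k}{\np}\log_2\Big(N_\ell^{1/(k-\ell)}\Big).
\]
Write $F_\ell=u_\ell y_\ell$ with $u_\ell\in[0,1]$. Dividing~\eqref{eq:def} by $-\ln(1-y_\ell)=(1-\ell/k)\ln2$ turns it into
\begin{equation}\label{eq:norm}
\rho(u_\ell,y_\ell)=c_\ell .
\end{equation}

\subsection{A deterministic inequality}

\begin{lemma}\label{lem:rho}
The function $\rho$ has the following properties.
\begin{enumerate}[(a)]
\item For fixed $y$, it decreases continuously and strictly from $1$ to $0$ as $u$ goes from $0$ to $1$.
\item For fixed $u$, it is non-decreasing in $y$.
\item $1-2\sqrt u\le\rho(u,y)\le1-u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\alpha(x,x)=0$ and $\frac{\partial}{\partial t}\alpha(x,t)=\frac{1-x/t}{1-t}$. Therefore
\[
\alpha(uy,y)=\int_0^y\Big(1-\frac{uy}{t}\Big)_+\frac{dt}{1-t},
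\]
which gives (a). Substituting $t=1-(1-y)^w$, for which $dt/(1-t)=-\ln(1-y)\,dw$, we get
\begin{equation}\label{eq:int}
\rho(u,y)=\int_0^1\Big(1-\frac{u}{g_w(y)}\Big)_+dw,
\qquad\text{where}\quad g_w(y)=\frac{1-(1-y)^w}{y}.
\end{equation}
For $0<w<1$, the function $y\mapsto1-(1-y)^w$ is convex and vanishes at $0$. So its chord slope $g_w(y)$ is non-decreasing, from $g_w(0^+)=w$ to $g_w(1)=1$. This proves (b). It also places the integrand of~\eqref{eq:int} between $(1-u/w)_+\ge1-\sqrt{u/w}$ and $1-u$. Integrating over $w$ proves (c).
\end{proof}

\begin{proposition}\label{prop:drop}
Suppose that $\np\ge1$, $0\le\ell\le k-2$, $N_\ell\ge1$ and $c_{\ell+1}<1$. Then $F_\ell$ and $F_{\ell+1}$ exist, are unique, and
\[
F_\ell-F_{\ell+1}\ \ge\ \frac{(1-c_\ell)^2\ln2}{8k}\ >\ 0.
\]
\end{proposition}

\begin{proof}
The factors of
\[
N_\ell=\prod_{j=1}^{k-\ell}\frac{(k-j+1)(q-j+1)}{j^2}
\]
are positive and decrease with $j$. Passing to $N_{\ell+1}$ deletes the smallest factor, which cannot lower their geometric mean. Hence $0\le c_\ell\le c_{\ell+1}<1$. By Lemma~\ref{lem:rho}(a), equation~\eqref{eq:norm} has unique solutions $u_\ell$ and $u_{\ell+1}$. Since $y_{\ell+1}<y_\ell$, Lemma~\ref{lem:rho}(b) gives
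\[
\rho(u_{\ell+1},y_{\ell+1})=c_{\ell+1}\ge c_\ell=\rho(u_\ell,y_\ell)\ge\rho(u_\ell,y_{\ell+1}),
\]
and so $u_{\ell+1}\le u_\ell$. Finally, $u_\ell\ge(1-c_\ell)^2/4$ by Lemma~\ref{lem:rho}(c), and $y_\ell-y_{\ell+1}=2^{\ell/k-1}(2^{1/k}-1)\ge\frac{\ln2}{2k}$. Thus
\[
F_\ell-F_{\ell+1}\ \ge\ u_\ell\,(y_\ell-y_{\ell+1})\ \ge\ \frac{(1-c_\ell)^2}{4}\cdot\frac{\ln2}{2k}.\qedhere
\]
\end{proof}

\subsection{The typical value of $c_\ell$}

\begin{lemma}\label{lem:typ}
Fix $R\in(1/2,1)$ and $\epsilon\in(0,1)$, and let $b=\frac{k}{\np}\log_2\frac qk$. Then a.a.s.\ $q>k$. Moreover, $b=2R-1+o_{\mathrm P}(1)$, and $c_\ell=2R-1+o_{\mathrm P}(1)$ uniformly over $0\le\ell\le(1-\epsilon)k$.
\end{lemma}

\begin{proof}
Let $L=\log_2(p/k)$, which tends to infinity. We use the standard bounds
\begin{equation}\label{eq:binom}
(a/m)^m\le\binom am\le(\mathrm ea/m)^m\qquad(1\le m\le a).
\end{equation}
They give $n=(1+o(1))kL/R$. Since $\np\sim\mathrm{Bin}(n,1/2)$, Chebyshev's inequality shows that both $\np/k$ and $(n-\np)/k$ equal $\big(\frac1{2R}+o_{\mathrm P}(1)\big)L$.

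The test outcomes are independent of the placement of the non-defective items. So, given the outcomes, $q$ is binomial with $p-k$ trials and mean $\mu=(p-k)2^{-(n-\np)/k}$. Here $\log_2(\mu/k)=\big(1-\frac1{2R}+o_{\mathrm P}(1)\big)L$, so $\mu\to\infty$ in probability. By Chebyshev's inequality, $|q-\mu|\le\mu/2$ with conditional probability at least $1-4/\mu$. Consequently
\begin{equation}\label{eq:q}
\log_2\frac qk=\Big(1-\frac1{2R}+o_{\mathrm P}(1)\Big)L,
\end{equation}
which gives the claims about $q$ and $b$.

When $q>k$ and $m=k-\ell\in[\epsilon k,k]$, applying~\eqref{eq:binom} to $N_\ell=\binom km\binom qm$ yields
\[
\frac qk\ \le\ N_\ell^{1/m}\ \le\ \Big(\frac{\mathrm e}{\epsilon}\Big)^2\,\frac qk .
\]
Hence $0\le c_\ell-b\le\frac{2k}{\np}\log_2\frac{\mathrm e}{\epsilon}=o_{\mathrm P}(1)$.
\end{proof}

\subsection{Concluding the proof}

Apply Lemma~\ref{lem:typ} with $\epsilon/2$ in place of $\epsilon$, so that it also covers $\ell+1$. As $0<2R-1<1$, a.a.s.\ we have $b>0$ and the hypotheses of Proposition~\ref{prop:drop} hold for all $\ell\le(1-\epsilon)k$. Since $\ln(q/k)/\np=b\ln2/k$, the proposition says that
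\[
F_\ell-F_{\ell+1}\ \ge\ \frac{(1-c_\ell)^2}{8b}\cdot\frac{\ln(q/k)}{\np}.
\]
The second factor is positive. The first converges in probability, uniformly in $\ell$, to $\frac{(1-R)^2}{2(2R-1)}>D$. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Corollary~\ref{cor:phi}}\label{app:cor}

\paragraph{Part (a).}
Condition on $\sigma^*$, the test outcomes and the contents of the negative tests. This determines the candidates and the numbers $c_\ell$. By Lemma~\ref{lem:typ} we may assume that $\frac34(2R-1)\le c_\ell<1$ for all $\ell\le(1-\epsilon)k$. The positive tests remain independent, each conditioned only on meeting $\sigma^*$. Such a test misses a given candidate $\sigma$ of overlap $\ell$ with probability
\[
\frac{(1-\nu/k)^k\big(1-(1-\nu/k)^{k-\ell}\big)}{1/2}=y_\ell .
\]
So $H(\sigma)\sim\mathrm{Bin}(\np,y_\ell)$, as in \cite[Lemma D.4]{IZ}.

We now use Chernoff's method. Write $x=F_\ell$, $y=y_\ell$ and $z=\frac{x(1-y)}{y(1-x)}$. By Lemma~\ref{lem:rho}, $0<z\le u_\ell\le1-c_\ell$. Markov's inequality for $z^{H(\sigma)}$ gives, for $t\ge0$,
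\[
\Pr[H(\sigma)\le\np x-t]\ \le\ z^{t-\np x}(1-y+yz)^{\np}
\ =\ z^t\,\mathrm e^{-\np\alpha(x,y)}\ \le\ \frac{\mathrm e^{-c_\ell t}}{N_\ell},
\]
where the last step uses~\eqref{eq:def}. Take $t=C\ln k$, and sum over the $N_\ell$ candidates and the at most $k$ values of $\ell$. The failure probability is at most $k\cdot k^{-3/2}=o(1)$.

\paragraph{Part (b).}
Summing the inequality of Theorem~\ref{thm:main} from $\ell$ to $\ell'-1$, and using part (a) and the assumed upper bound, we get a.a.s.
\[
\phi(\ell)-\phi(\ell')\ \ge\ QD\ln\frac qk-(C+C')\ln k
\]
for all the pairs in question. By~\eqref{eq:q} and $k\le p^{1-\gamma}$, a.a.s.\ $\ln(q/k)\ge\frac\gamma2\big(1-\frac1{2R}\big)\ln k$. The right-hand side is therefore positive once the constant $Q$ is large enough.\qed

\end{document}
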